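\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\given}{\,|\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sbl}{\mathcal{S}^\beta(L)}
\newcommand{\veps}{\varepsilon}

\title{A short proof of adaptation for heavy-tailed series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agapiou and Castillo showed that, in Gaussian white noise, series priors with heavy
tails and deterministic scalings give posterior distributions that adapt to Sobolev
smoothness, up to a logarithmic factor. We give a short and self-contained proof of
their theorem. The main step is an inequality valid for every prior on a normal mean:
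the expected posterior squared error is at most $27$ times the prior squared error,
whatever the noise level. It follows from Jensen's inequality and Fubini's theorem,
and it reduces the result to a bias--variance calculation. All the priors in the
original statement are handled at once, and the conclusion is a non-asymptotic risk
bound with an explicit logarithmic factor. A few more lines cover linear inverse
problems, Besov classes and priors of infinite variance.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The smoothness of a regression function is seldom known, so one looks for priors whose
posterior contracts at a nearly optimal rate over many smoothness classes at once. A
Gaussian series prior of fixed regularity does not have this property: it attains the
minimax rate only when its regularity matches that of the truth \cite{vvvz08,ic08}. The
usual remedy is to learn a hyperparameter from the data, see e.g.\ \cite{ksvv16}. Guided
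by the rates obtained in \cite{adh21} for $p$--exponential priors, Agapiou and Castillo
\cite{ac24} found that no hyperparameter is needed if the coefficients have heavy tails.
The purpose of this paper is to give a simpler proof of their main result,
\cite[Theorem 1]{ac24}.

\medskip
{\em The priors.} We identify $f\in L^2[0,1]$ with its sequence of coefficients
$(f_k)_{k\ge1}$ in an orthonormal basis. Under the prior $\Pi$,
\begin{equation}\label{prior}
f_k=\sigma_k\zeta_k,\qquad k\ge1,
\end{equation}
where the $\zeta_k$ are independent with a common density $h$. We assume throughout that,
for some $c_1>0$ and $\kappa\ge0$,
\begin{gather}
h\text{ is symmetric, positive, and non-increasing on }(0,\infty),\label{shape}\\
\log(1/h(x))\le c_1\big(1+\log^{1+\kappa}(1+x)\big),\qquad x>0,\label{tail}
\end{gather}
and we write $m_q=\int|x|^qh(x)dx$. In \cite{ac24} the density is also assumed bounded,
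which we shall not need. The two families of scalings are
\begin{align}
\sigma_k&=e^{-a(\log k)^\gamma},\quad a>0,\ \gamma>1&&\text{(OT prior)},\label{ot}\\
\sigma_k&=k^{-1/2-\alpha},\quad\alpha>0&&\text{(HT$(\alpha)$ prior)}.\label{ht}
\end{align}
The names, short for oversmoothed heavy-tailed and $\alpha$--heavy-tailed, are those of
\cite{ac24}, where the theorem is stated with $a=1$ and $\gamma=2$. For the HT$(\alpha)$
prior we set $\gamma=1$. The {\em truncated} version of either prior has $\sigma_k=0$ for
$k>n$, where $1/n$ is the noise variance.

\medskip
{\em Informal description of the proof.} Let $X\sim\cN(\theta_0,1/n)$, let $\pi$ be any
prior on the mean $\theta$, and let $R$ be the expected posterior mean of
$(\theta-\theta_0)^2$. Lemma \ref{lem:main} below states that
\[
R\le\frac1n\Big(10+4\log\frac1{\pi[\,|\theta-\theta_0|\le1/\sqrt n\,]}\Big)
\qquad\text{and}\qquad
R\le27\int(\theta-\theta_0)^2d\pi(\theta).
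\]
Thanks to the heavy tails, the first bound is $1/n$ times a power of $\log n$ on each of
the first $K\le n$ coordinates. On every other coordinate the second bound gives
$27(f_{0,k}^2+m_2\sigma_k^2)$, where $f_0$ is the true function. It remains to sum over
$k$ and choose $K$.

\medskip
{\em Comparison with earlier proofs.} The plan of bounding posterior second moments one
coordinate at a time, differently below and above a cut-off, is that of \cite{ac24}.
There, low frequencies are treated through a Laplace transform bound, which relies on an
estimate from \cite{cn13}. High frequencies require more work. The indices carrying a
large signal are counted and set aside, the remaining observations are controlled on an
event built from blocks of indices, and for the HT$(\alpha)$ prior the range of each
observation is further cut into slices. The second bound above replaces all of these
steps.

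Agapiou, Castillo and Egels \cite[Theorem 1]{ace25} later gave another proof for OT
priors. By working with posterior probabilities instead of moments, they allow Cauchy
tails, and they obtain the same logarithmic factor as we do. Theorem \ref{thm:novar}
recovers their result for OT priors, in expectation. For tempered posteriors a prior mass
bound is enough, see \cite[Section 3]{ac24} and, for $p$--exponential tails,
\cite{ace26}. That argument does not cover the standard posterior studied here, for which
the lecture notes \cite[Section 3.5]{stflour} refer to \cite{ac24}.

Several ingredients of Lemma \ref{lem:main} are known. Its first step, inequality
\eqref{jensen1}, is a variant of Lemma A.1 of Jiang and Zhang \cite{jz09}. Applying
Jensen's inequality to the denominator of Bayes' formula and Fubini's theorem to its
numerator is standard in the theory of contraction rates \cite{ggv00}. Separate risk bounds
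for zero and non-zero means are familiar for particular sparsity priors
\cite{cm18,pss16}. The closest relative of the second bound that we know of is due to
Chen \cite{chen23}, who controls the Bayes risk of a posterior mean computed from a
misspecified prior, uniformly in the noise level. What we add is the second bound for
arbitrary priors, and the observation that it removes the difficulty at high frequencies.

\medskip
{\em Outline.} The results are stated in Section \ref{sec:reg} and discussed in Section
\ref{sec:disc}. Section \ref{sec:proof} contains the whole proof of the main theorem. The
extensions are proved in Appendix \ref{sec:app}. We write $u\lesssim v$ if $u\le Cv$ with
$C$ independent of $n$, of the coordinate, and of $f_0$ in the class considered, and
$u\asymp v$ if $u\lesssim v\lesssim u$.

\section{Nonparametric regression}\label{sec:reg}

In coordinates, the white noise model consists of observing $X=(X_k)_{k\ge1}$ with,
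independently,
\begin{equation}\label{model}
X_k\given f\sim\cN(f_k,1/n),\qquad k\ge1.
\end{equation}
We denote by $\Pi[\cdot\given X]$ the posterior distribution, and by $P_{f_0}$ and
$E_{f_0}$ the law of $X$ and the expectation when $f=f_0$. For integers $n\ge3$ and
$\beta>0$, set
\begin{equation}\label{rate}
\ell_n=(\log n)^{\gamma(1+\kappa)},\qquad
\veps_n=(\ell_n/n)^{\beta/(2\beta+1)}.
\end{equation}

\subsection{Sobolev smoothness}

For $\beta,L>0$, let $\Sbl=\{f:\ \sum_{k\ge1}k^{2\beta}f_k^2\le L^2\}$.

\begin{theorem}\label{thm:main}
Let $\beta,L>0$. In model \eqref{model}, let $\Pi$ be an OT prior, or an HT$(\alpha)$
prior with $\alpha\ge\beta$, truncated or not, and suppose $m_2<\infty$. There is a
constant $C$, depending only on $\beta$, $L$, $h$ and the parameters in \eqref{ot} or
\eqref{ht}, such that for all $n\ge3$,
\begin{equation}\label{risk}
\sup_{f_0\in\Sbl}E_{f_0}\int\|f-f_0\|_2^2\,d\Pi(f\given X)\le C\veps_n^2.
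\end{equation}
In particular, for any $d>\gamma(1+\kappa)\beta/(2\beta+1)$, as $n\to\infty$,
\begin{equation}\label{contraction}
\sup_{f_0\in\Sbl}E_{f_0}\Pi\big[\,\|f-f_0\|_2>(\log n)^d\,n^{-\beta/(2\beta+1)}
\given X\big]\to0.
\end{equation}
\end{theorem}

Statement \eqref{contraction} contains every case of \cite[Theorem 1]{ac24}: adaptation to
all $\beta>0$ for the OT prior, adaptation to $\beta\le\alpha$ for the HT$(\alpha)$ prior,
and the same for their truncated versions.

\medskip
{\em Intuition behind the proof.} Consider one coordinate, with true mean $0$, unit noise,
and a prior with small second moment $v$. Given the observation $x$, the posterior second
moment is a ratio of two integrals. If the Gaussian density in the numerator is bounded by
its maximum, as in \cite{ac24}, the resulting bound on the ratio is of order $ve^{x^2/2}$.
This just fails to be integrable under $\cN(0,1)$, which is why the observations then have
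to be truncated. We keep the likelihood ratio in the numerator, whose expectation is then
exactly $v$. The denominator is bounded below as long as $vx^2\le1$. When $vx^2>1$ a crude
bound of order $1+x^2$ is enough, since we are free to multiply it by $vx^2$.

\begin{remark}[Logarithmic factor]
For Student tails one has $\kappa=0$. With $\gamma=2$ one may then take $d=1$ for every
$\beta$, the value indicated in \cite[Remark 1]{ac24}. For the HT$(\alpha)$ prior,
\eqref{risk} gives the squared rate $(\log n/n)^{2\beta/(2\beta+1)}$, whose logarithmic
factor is the cost of adaptation for separable rules identified by Cai \cite{cai08}.
\end{remark}

\subsection{Linear inverse problems and Besov classes}

The same lemma gives the next two results. By Markov's inequality they imply Theorems 2
and 4 of \cite{ac24}.

\begin{theorem}\label{thm:inv}
Replace \eqref{model} by $X_k\given f\sim\cN(b_kf_k,1/n)$, where $b_k\asymp k^{-\nu}$ for
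some $\nu\ge0$. Under the assumptions of Theorem \ref{thm:main}, the bound \eqref{risk}
holds with $(\ell_n/n)^{\beta/(2\beta+2\nu+1)}$ in place of $\veps_n$, and with $C$ also
depending on $(b_k)$.
\end{theorem}

For a wavelet basis, index the coordinates in \eqref{model} by $l\ge0$ and $0\le k<2^l$.
The prior is now $f_{lk}=s_l\zeta_{lk}$, with independent $\zeta_{lk}$ of density $h$.
Either $s_l=2^{-l^\gamma}$ with $\gamma>1$ (OT), or $s_l=2^{-l(1/2+\alpha)}$ and $\gamma=1$
(HT$(\alpha)$).

\begin{theorem}\label{thm:besov}
Let $L>0$, $1\le r\le2$ and $\beta':=\beta+1/2-1/r>0$. Let $\Pi$ be a wavelet OT prior, or
a wavelet HT$(\alpha)$ prior with $\alpha\ge\beta$, and suppose $m_2<\infty$. Then
\eqref{risk} holds, with $C$ also depending on $r$, when $\Sbl$ is replaced by
\[
\mathcal B^\beta_{rr}(L)=\Big\{f:\ \sum_{l\ge0}2^{rl\beta'}\sum_k|f_{lk}|^r\le L^r\Big\}.
\]
\end{theorem}

\subsection{Priors of infinite variance}

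\begin{theorem}\label{thm:novar}
For OT priors, the conclusions of Theorem \ref{thm:main} remain true, for all large enough
$n$, if one only assumes that $m_q<\infty$ for some $q>0$.
\end{theorem}

This covers the Cauchy and horseshoe densities. For these, contraction in probability at
rate $M_n\veps_n$, for any $M_n\to\infty$, was proved in \cite[Theorem 1]{ace25} under the
condition $\int_x^\infty h\lesssim1/x$.

\section{Discussion}\label{sec:disc}

The proof separates the roles of the two features of the prior. The heavy tails are used
only to bound from below the prior mass of an interval around each of the first $K$ true
coefficients. The decay of the scalings is used only to bound $\sum_{k>K}\sigma_k^2$.
Everything that involves the posterior is contained in Lemma \ref{lem:main}, which makes no
assumption on the prior. We have not tried to optimise its constants.

\medskip
{\em Scope.} We have dealt only with $L^2$--loss, and do not reprove the supremum norm,
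Bernstein--von Mises or tempered posterior results of \cite{ac24}. The argument needs the
posterior to be a product measure. It therefore does not address the conjecture of
\cite{ac24} on standard posteriors in density estimation and classification.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the Bayesian model the pairs $(f_k,X_k)$ are independent, so the posterior is the
product of the one-dimensional posteriors. This also holds $P_{f_0}$--almost surely, as
$\Pi$ is carried by $L^2$ and the laws $P_f$, $f\in L^2$, are mutually absolutely
continuous. The expectation in \eqref{risk} thus equals $\sum_kR_k$, where
$R_k=E_{f_0}\int(f_k-f_{0,k})^2d\Pi(f_k\given X_k)$. We bound each $R_k$ by Lemma
\ref{lem:main} below. All the scalings under consideration satisfy
\begin{equation}\label{scalings}
0\le\log(1/\sigma_k)\lesssim(\log n)^\gamma\quad(k\le n),\qquad\qquad
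\sigma_k^2\lesssim k^{-1-2\beta}\quad(k\ge1).
\end{equation}

Let $k\le n$. By \eqref{shape} and $\sigma_k\le1$, the prior density
$\sigma_k^{-1}h(\cdot/\sigma_k)$ of $f_k$ is at least $h((L+1)/\sigma_k)$ on $[-L-1,L+1]$.
Since $|f_{0,k}|\le L$, it follows from \eqref{tail} and \eqref{scalings} that, for
$0<t\le1$,
\begin{equation}\label{mass}
\log\frac1{\Pi[\,|f_k-f_{0,k}|\le t\,]}
\le\log\frac1t+\log\frac1{h((L+1)/\sigma_k)}\lesssim\log\frac1t+\ell_n.
\end{equation}
Taking $t=1/\sqrt n$, part (a) of the lemma gives $R_k\lesssim\ell_n/n$ for $k\le n$. Part
(b) gives $R_k\le27(f_{0,k}^2+m_2\sigma_k^2)$ for every $k$, including those with
$\sigma_k=0$. Hence, for any integer $1\le K\le n$,
\[
\sum_{k\ge1}R_k\lesssim\frac{K\ell_n}n+\sum_{k>K}\big(f_{0,k}^2+\sigma_k^2\big)
\lesssim\frac{K\ell_n}n+K^{-2\beta}.
\]
The choice $K=\lceil(n/\ell_n)^{1/(2\beta+1)}\rceil$ yields \eqref{risk}, and
\eqref{contraction} follows by Markov's inequality.
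\end{proof}

{\em The one-dimensional lemma.}

\begin{lemma}\label{lem:main}
Let $\pi$ be any probability measure on $\RR$, let $\theta_0\in\RR$, and let $n>0$ be
real. In the model $\theta\sim\pi$, $X\given\theta\sim\cN(\theta,1/n)$, the quantity
$R=E_{\theta_0}\int(\theta-\theta_0)^2d\pi(\theta\given X)$ satisfies
\[
\text{\rm(a)}\quad
R\le\frac1n\Big(10+4\log\frac1{\pi[\,|\theta-\theta_0|\le1/\sqrt n\,]}\Big),
\qquad
\text{\rm(b)}\quad R\le27\int(\theta-\theta_0)^2d\pi(\theta).
\]
\end{lemma}

\begin{proof}
Replacing $\theta$ and $X$ by $\sqrt n(\theta-\theta_0)$ and $\sqrt n(X-\theta_0)$, we may
assume $\theta_0=0$ and $n=1$. Then $R=EG(X)$, where $X\sim\cN(0,1)$ and, by Bayes'
formula,
\[
G(x)=\frac{\int\theta^2e^{x\theta-\theta^2/2}d\pi(\theta)}
{\int e^{x\theta-\theta^2/2}d\pi(\theta)}=:\frac{N(x)}{D(x)}.
\]
Jensen's inequality under the posterior, together with $x\theta-\theta^2/4\le x^2$, gives
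$e^{G(x)/4}\le D(x)^{-1}\int e^{x\theta-\theta^2/4}d\pi(\theta)\le e^{x^2}/D(x)$, that is,
\begin{equation}\label{jensen1}
G(x)\le4x^2-4\log D(x).
\end{equation}

(a) Insert $D(x)\ge\pi[\,|\theta|\le1\,]\,e^{-|x|-1/2}$ into \eqref{jensen1}, and use
$E[4X^2+4|X|+2]\le10$.

(b) Let $v=\int\theta^2d\pi(\theta)$, which we may assume finite. Jensen's inequality
under the prior, together with $|\int\theta\,d\pi(\theta)|\le\sqrt v$, gives
\begin{equation}\label{jensen2}
-\log D(x)\le|x|\sqrt v+v/2\le x^2/2+v.
\end{equation}
By \eqref{jensen1}, $G(x)\le6x^2+4v$. If $v\ge1$, this already shows $R\le10v$. Suppose
$v<1$. For each $x$, either $vx^2\le1$, in which case $D(x)\ge e^{-3/2}>1/5$ by
\eqref{jensen2}, or $vx^2>1$, in which case $G(x)\le vx^2G(x)$. In both cases
\[
G(x)\le5N(x)+vx^2(6x^2+4).
\]
Since $Ee^{X\theta-\theta^2/2}=1$ for every $\theta$, Fubini's theorem gives $EN(X)=v$.
With $EX^4=3$, we conclude that $R\le5v+22v=27v$.
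\end{proof}

\appendix
\section{Proofs of the remaining results}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Observing $X_k$ amounts to observing $X_k/b_k\sim\cN(f_k,1/n_k)$, where
$n_k=nb_k^2\lesssim n$. We apply Lemma \ref{lem:main} with $n_k$ in place of $n$. Part (a)
and \eqref{mass} with $t=\min(1,n_k^{-1/2})$ give
$R_k\lesssim\ell_n/n_k\lesssim k^{2\nu}\ell_n/n$ for $k\le n$. The bound in part (b) does
not involve the noise level. Thus $\sum_kR_k\lesssim K^{2\nu+1}\ell_n/n+K^{-2\beta}$ for
$1\le K\le n$, and we take $K=\lceil(n/\ell_n)^{1/(2\beta+2\nu+1)}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
Given Lemma \ref{lem:main}, this is the usual calculation for thresholding estimators
\cite{djkp95}. Let $K=\lceil(n/\ell_n)^{1/(2\beta+1)}\rceil$ and
$\tau=(\ell_n/n)^{1/2}\asymp K^{-\beta-1/2}$, and define $R_{lk}$ in the same way as $R_k$.
We have
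\[
|f_{0,lk}|\le L2^{-l\beta'},\qquad0\le\log(1/s_l)\lesssim l^\gamma,\qquad
s_l^2\lesssim2^{-l(1+2\beta)}.
\]
If $2^l\le K$ or $|f_{0,lk}|>\tau$, then $l\lesssim\log n$. For these indices \eqref{mass}
holds with $s_l$ in place of $\sigma_k$, and part (a) gives $R_{lk}\lesssim\tau^2$. For the
others, part (b) gives $R_{lk}\lesssim f_{0,lk}^2+s_l^2$. So whenever $2^l>K$,
\[
R_{lk}\lesssim\min(\tau^2,f_{0,lk}^2)+s_l^2\le\tau^{2-r}|f_{0,lk}|^r+s_l^2.
\]
Summing, and using $\sum_{2^l>K}\sum_k|f_{0,lk}|^r\le L^rK^{-r\beta'}$, we obtain
\[
\sum_{l,k}R_{lk}\lesssim K\tau^2+\tau^{2-r}K^{-r\beta'}+K^{-2\beta}
\asymp K^{-2\beta}\le\veps_n^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:novar}]
By Markov's inequality, $\Pi[f_k^2>\sigma_k]\le\eta_k:=m_q\sigma_k^{q/2}$. Both $\sigma_k$
and $\eta_k$ decay faster than any power of $k$. In particular $\Pi$ is carried by $L^2$,
by the Borel--Cantelli lemma. Take $K$ as in the proof of Theorem \ref{thm:main}. The bound
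on $R_k$ for $k\le K$ did not use any moment of $h$. For large $n$ and all $k>K$ we have
$\eta_k\le1/2$, and Lemma \ref{lem:novar} below, with
$B=\{\theta:\theta^2\le\sigma_k\}$, gives
\[
R_k\lesssim f_{0,k}^2+\sigma_k+\eta_k\log(1/\eta_k)\lesssim f_{0,k}^2+k^{-1-2\beta}.
\]
(If $\sigma_k=0$, then simply $R_k=f_{0,k}^2$.) The proof ends as that of Theorem
\ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:novar}
In the setting of Lemma \ref{lem:main}, let $0<\eta\le1/2$ and let $B$ be a Borel set with
$\pi(B^c)\le\eta$. Then, for a universal constant $C$,
\[
R\le C\Big(\int_B(\theta-\theta_0)^2d\pi(\theta)+\frac{\eta\log(1/\eta)}n\Big).
\]
\end{lemma}

\begin{proof}
As before, take $\theta_0=0$ and $n=1$, and keep the notation $G=N/D$. Let
$v=\int_B\theta^2d\pi(\theta)$, which we may assume finite. Restrict the integral $D$ to
$B$ and apply Jensen's inequality under $\pi(\cdot\given B)$, whose second moment is at
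most $2v$. This gives
\[
-\log D(x)\le\log2+|x|\sqrt{2v}+v,
\]
and so $G(x)\le6x^2+8v+3$ by \eqref{jensen1}. If $v\ge1$, then $R\le17v$. Suppose $v<1$ and
set $T=2\sqrt{\log(1/\eta)}$. If $vx^2\le1$ then $D(x)\ge e^{-1-\sqrt2}/2>1/23$, and if
$|x|>T$ then $\eta e^{x^2/4}>1$. Hence, for all $x$,
\[
G(x)\le23\,N(x)\mathbf 1_{|x|\le T}+\big(vx^2+\eta e^{x^2/4}\big)(6x^2+11).
\]
For $X\sim\cN(0,1)$, the expectation of the last term is at most a universal constant
times $v+\eta$. For the first term, Fubini's theorem gives
\[
E\big[N(X)\mathbf 1_{|X|\le T}\big]=\int\theta^2P(|\theta+X|\le T)\,d\pi(\theta)
\le v+\eta(2T^2+2),
\]
where on $B^c$ we used that $|\theta+X|\le T$ implies $\theta^2\le2T^2+2X^2$. The result
follows, as $\log(1/\eta)\ge\log2$.
\end{proof}

\end{document}
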